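\documentclass[envcountsame,fleqn]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mean}{\operatorname{mp}}
\newcommand{\payoff}{\operatorname{payoff}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\allow}{\mathsf{allow}}
\newcommand{\block}{\mathsf{block}}
\newcommand{\NPcoNP}{\mathrm{NP}\cap\mathrm{coNP}}
\newcommand{\UPcoUP}{\mathrm{UP}\cap\mathrm{coUP}}

\title{Permissiveness in Parity Games:\\
  A Short Proof by Reduction to Mean-Payoff Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Bouyer, Markey, Olschewski and Ummels proved that the value problem for
permissive strategies in parity games is in $\NPcoNP$. We give a short proof
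of this theorem and of the strategy theorem for mean-payoff parity games on
which it rests. The proof is a polynomial-time reduction from mean-payoff
parity games to ordinary mean-payoff games that preserves all finite values.
It needs no attractors and no induction over games, and it improves the
complexity bound to $\UPcoUP$.
\end{abstract}

\section{Introduction}

A controller that meets a specification is more useful if it forbids few
actions of the system. One can measure this by charging a penalty for every
transition that the controller blocks, and taking the long-run average of the
charges~\cite{BDMR09}. If the specification is a parity condition, the result
is a \emph{mean-penalty parity game}. Its value is the least average penalty
at which the specification can be enforced.

The main theorem of Bouyer, Markey, Olschewski and Ummels~\cite{BMOU11} is
that comparing this value with a threshold is in $\NPcoNP$. They derive it
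from two results on \emph{mean-payoff parity games}, in which Player~1
maximises an average reward subject to a parity condition. First, these games
are determined, Player~1 has an optimal strategy, and Player~2 has a
memoryless optimal strategy. Second, their value problem is in $\NPcoNP$.

In this paper, we prove all three statements from the memoryless determinacy
of ordinary mean-payoff games. The idea is to let Player~2 cut the play into
blocks whenever she likes. Each cut carries a large weight, which is positive
if the least priority of the block is even and negative if it is odd. The
result is a mean-payoff game of polynomial size. If Player~2 stops cutting,
she tests the original mean payoff, and if she keeps cutting, she tests the
parity condition. A strategy that withstands both tests achieves both goals
together: Player~1 simply imagines that cuts occur at times $1,4,9,\dots$
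There are infinitely many of them, which gives the parity condition, and they
are too rare to affect the average.

In the second part, we pass from penalties to payoffs. We use the polynomial
gadget of~\cite{BMOU11}, but prove it correct by a direct simulation. This
removes the exponential intermediate game of that paper and the lemma on
ordered strategies in it.

\subsubsection{Related work}
Mean-payoff parity games were introduced in~\cite{CHJ05}, where optimal
strategies are built from phases of growing length; our sparse cuts play the
role of these phases. The strategy theorem is proved in~\cite{BMOU11} by
solving one-player games and then interleaving strategies, in an induction
over the choices of Player~2 (compare~\cite{Kop06}). The two complexity bounds
then need separate arguments: a one-player algorithm for coNP, and a recursive
verifier for NP. Membership in $\NPcoNP$ was first obtained by Chatterjee and
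Doyen~\cite{CD12} through energy parity games.

The most streamlined later treatments that we know are the strategy
decompositions of Daviaud, Jurdzi\'nski and Lazi\'c~\cite{DJL18} and the
determinacy proof in~\cite{OAI26}. Both use an induction over attractor
decompositions, which must carry a bound on the weights of play prefixes so
that recursively built strategies can be interrupted and restarted. Here
Player~1 follows one memoryless strategy of one auxiliary game, and both
complexity bounds come from the same reduction. The closest earlier reduction
is that of~\cite{OAI26}, which makes quasi-polynomially many calls to a
mean-payoff solver. Ours makes one call, and we have not found a polynomial
reduction in the literature.

Several ingredients are borrowed. Encoding priorities by rapidly growing
weights of alternating sign is the classical reduction from parity games to
mean-payoff games~\cite{Jur98}. A register that stores the dominant priority
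since its last reset, with resets chosen by a player, appears in Lehtinen's
register games~\cite{Leh18}. Removing memory by playing as in an occurrence of
least signature goes back to Emerson and Jutla~\cite{EJ91}. Memory linear in
the number of priorities also appears in the work of Dantam and
Mayr~\cite{DM26} on randomised strategies for a strict threshold.

\section{Preliminaries}

A \emph{weighted game graph} $G=(Q_1,Q_2,E,w)$ consists of a finite set of
states $Q=Q_1\uplus Q_2$, edges $E\subseteq Q\times Q$ and weights
$w\colon E\to\mathbb{R}$. Player~$i$ moves from the states in~$Q_i$, and every
state~$q$ has a nonempty set $qE$ of successors. We put $n=|Q|$ and
$W=\max(\{1\}\cup\{|w(e)| : e\in E\})$. In statements about complexity,
weights are integers written in binary.

A \emph{play} is an infinite path and a \emph{history} is a nonempty finite
path. The \emph{mean payoff} of a play $\rho=q_0q_1\cdots$ is
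\[
\mean(\rho)=\liminf_{k\to\infty}\frac1k\sum_{i<k}w(q_i,q_{i+1}).
\]
Since weights are bounded, this number does not change if we delete a prefix
of~$\rho$, or if $k$ ranges only over the multiples of a fixed positive
integer. A \emph{closed walk} may repeat states, whereas a \emph{simple cycle}
may not. The \emph{mean} of a cycle is its weight divided by its length.

\paragraph{Strategies.}
A \emph{strategy} for Player~$i$ assigns a successor of~$q$ to each history
that ends in a state $q\in Q_i$. It is \emph{memoryless} if the choice depends
only on~$q$. A path is \emph{consistent} with a strategy if all moves of
Player~$i$ on it are the assigned ones.

\paragraph{Values.}
Suppose that every play has a payoff, which Player~1 maximises and Player~2
minimises. For a strategy~$\sigma$ of Player~1, let $\val(\sigma,q)$ be the
infimum of the payoffs of the plays from~$q$ consistent with~$\sigma$. For a
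strategy~$\tau$ of Player~2, let $\val(\tau,q)$ be the corresponding supremum.
Always $\val(\sigma,q)\le\val(\tau,q)$. The game is \emph{determined} if
$\sup_\sigma\val(\sigma,q)=\inf_\tau\val(\tau,q)$ for all~$q$, and this number
is then the \emph{value} $\val(q)$. A strategy is \emph{optimal} if it attains
the value from every state. The \emph{value problem} asks whether
$\val(q)\ge x$, for a given game, state~$q$ and $x\in\mathbb{Q}$.

\paragraph{Mean-payoff games.}
In a \emph{mean-payoff game}, the payoff of~$\rho$ is $\mean(\rho)$. We use
the following classical theorem, which is also used in~\cite{BMOU11}.

\begin{theorem}[\cite{EM79,GKK88}]\label{thm:mp}
Mean-payoff games are determined, and each player has a memoryless optimal
strategy.
\end{theorem}

It follows that their value problem is in $\NPcoNP$~\cite{ZP96}: guess a
memoryless strategy for either player, and compute the least or greatest mean
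of a reachable cycle in the graph that remains~\cite{Kar78}. The problem is
even in $\UPcoUP$~\cite{Jur98}.

\section{Mean-payoff parity games}

In this section, we turn a mean-payoff parity game into a mean-payoff game,
and read off its values, optimal strategies and complexity.

\subsection{Definitions}

A \emph{mean-payoff parity game} $\G=(G,\chi)$ adds \emph{priorities}
$\chi\colon Q\to\mathbb{N}$ to a weighted game graph. A play is
\emph{parity-winning} if the least priority that it sees infinitely often is
even. We set $\payoff(\rho)=\mean(\rho)$ if $\rho$ is parity-winning, and
$\payoff(\rho)=-\infty$ otherwise.

Let $D=\chi(Q)$ and $d=|D|$, and let $n_j$ be the number of states of
priority~$j$. Put $N=n(2d+1)$ and, for $p\in D$,
\[
B_p=\prod_{j\in D,\ j>p}(n_j+1).
\]
If $j'<j$ are consecutive in~$D$, then $n_jB_j=B_{j'}-B_j$. Summing these
equations gives
\begin{equation}\label{eq:tel}
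\sum_{j\in D,\ j>p}n_jB_j=B_p-1 .
\end{equation}

The \emph{cut game} $\cH$ of~$\G$ is a mean-payoff game with $N$ states. For
each $q\in Q$, it has \emph{move states} $(q,m)$ with $m\in D\cup\{\infty\}$,
which belong to the owner of~$q$, and \emph{check states} $[q,m]$ with
$m\in D$, which belong to Player~2. We call $m$ the \emph{register}. There are
three kinds of edges:
\begin{enumerate}
\item a \emph{move} $(q,m)\to[q',\min\{m,\chi(q')\}]$ of weight $2w(q,q')$,
  for each $q'\in qE$;
\item a \emph{pass} $[q,m]\to(q,m)$ of weight~$0$;
\item a \emph{cut} $[q,m]\to(q,\infty)$ of weight $(-1)^m\cdot 3NW\cdot B_m$,
  whose \emph{label} is~$m$.
\end{enumerate}
Thus the register holds the least priority entered since the last cut, and
only a cut can increase it. For the analysis, we give $(q,m)$ and $[q,m]$ the
priority $\chi(q)$.

Let $h(u)$ be the value of a state~$u$ in~$\cH$. Move states and check states
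alternate, so a play without cuts has the same mean payoff as the underlying
play of~$\G$. Since Player~2 may refrain from cutting, $h(u)\le W$ for
all~$u$. For $q\in Q$, define
\[
v(q)=\begin{cases}
h(q,\infty) & \text{if $h(q,\infty)\ge -W$,}\\
-\infty & \text{otherwise.}
\end{cases}
\]

\subsection{Strategy complexity}

We show that each player can guarantee $v(q)$ in~$\G$. The weights of the cuts
were chosen to make the following lemma true.

\begin{lemma}\label{lem:cycle}
Let $c$ be a closed walk in~$\cH$ that contains a cut, and let $p$ be the
least priority on~$c$. Then some simple cycle made of edges of~$c$ has mean
greater than~$W$ if $p$ is even, and less than~$-W$ if $p$ is odd.
\end{lemma}

\begin{proof}
The cuts divide a closed walk into blocks, each ending with a cut. The label
of this cut is the least priority of a check state in the block. Every move
state on~$c$ follows a check state of the same priority, so $p$ is the least
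label on~$c$. Take a simple cycle~$c'$ that is made of edges of~$c$ and
contains a cut labelled~$p$.

A block of~$c'$ with label~$j$ contains a state $[q,j]$ with $\chi(q)=j$. As
$c'$ is simple, it has at most $n_j$ cuts labelled~$j$, and it has none with
$j<p$. By~\eqref{eq:tel}, the total weight of its cuts has sign $(-1)^p$ and
absolute value at least $3NW$. The cycle has at most $N$ edges, half of which
are moves, so its other edges contribute at most $NW$ in absolute value. Hence
its mean has sign $(-1)^p$ and absolute value at least~$2W$.\qed
\end{proof}

\begin{lemma}\label{lem:one}
Player~1 has a strategy~$\sigma^*$ in~$\G$ with $\val(\sigma^*,q)\ge v(q)$ for
all $q\in Q$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a memoryless optimal strategy for Player~1 in~$\cH$. Alongside
a play $\rho=q_0q_1\cdots$ of~$\G$, Player~1 builds a play~$\rho'$ of~$\cH$
from $(q_0,\infty)$. He takes his own moves from~$\sigma$, copies the moves of
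Player~2 from~$\rho$, and lets $\rho'$ cut at its $k$th check state exactly
when $k$ is a square. This defines~$\sigma^*$. Let $\rho$ be consistent
with~$\sigma^*$, so that $\rho'$ is consistent with~$\sigma$. We may assume
that $h(q_0,\infty)\ge-W$.

The first $2k$ edges of~$\rho'$ weigh twice as much as the first $k$ edges
of~$\rho$, up to the weight of at most $\sqrt{k}$ cuts. Therefore
$\mean(\rho)=\mean(\rho')\ge h(q_0,\infty)=v(q_0)$.

The edges that $\rho'$ takes infinitely often form a closed walk that contains
a cut. Its least priority is the least priority seen infinitely often
in~$\rho$. If this priority were odd, Lemma~\ref{lem:cycle} would give a cycle
of mean less than~$-W$ among these edges. Following $\rho'$ to that cycle and
repeating it forever is consistent with~$\sigma$, which contradicts
$h(q_0,\infty)\ge-W$. So $\rho$ is parity-winning.\qed
\end{proof}

\begin{example}
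Consider the following game from~\cite{BMOU11}. Player~1 owns a state~$a$ of
priority~$1$ and a state~$z$ of priority~$0$. The edges $a\to a$ and $a\to z$
have weight~$1$, and $z\to a$ has weight~$0$. In~$\cH$, it is optimal to take
the loop at~$a$ when the register is~$0$, and to go to~$z$ otherwise. The
strategy~$\sigma^*$ then returns to~$z$ at ever longer intervals and achieves
the value~$1$. Its only unbounded memory is the clock that schedules the cuts.
\end{example}

For Player~2 we want a strategy that does not use the register. She will fix,
for each state of~$\G$, one register content that is best for her.

\begin{lemma}\label{lem:two}
Player~2 has a memoryless strategy~$\tau^*$ in~$\G$ with
$\val(\tau^*,q)\le v(q)$ for all $q\in Q$.
\end{lemma}

\begin{proof}
Let $\tau$ be a memoryless optimal strategy for Player~2 in~$\cH$, and delete
from~$\cH$ all her edges that $\tau$ does not choose. In the resulting
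graph~$K$, the number $h(u)$ is the greatest mean payoff of a play from~$u$.
So $h$ does not increase along the edges of~$K$, and every cycle of~$K$ has
mean at most~$W$. By Lemma~\ref{lem:cycle},
\begin{equation}\label{eq:nocut}
\text{a closed walk in $K$ whose least priority is even contains no cut.}
\end{equation}

For $p\in D$, let $K_p$ be the subgraph of~$K$ induced by the states of
priority at least~$p$. Let $R_p(u)$ be the set of states reachable from~$u$
in~$K_p$; it contains~$u$ if $u$ is in~$K_p$, and is empty otherwise. Fix a
linear order on sets of states that extends inclusion. With
$p_1<\dots<p_d$ the elements of~$D$, define the \emph{signature}
\[
\sig(u)=\bigl(h(u),R_{p_1}(u),\dots,R_{p_d}(u)\bigr),
\]
and let $\sig_p(u)$ be its prefix ending with $R_p(u)$. We compare these tuples
lexicographically. Along an edge of~$K_p$, no component of $\sig_p$ increases.

For $q\in Q$, let $q^*$ be a move state $(q,m)$ of least signature. Among the
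move states $(q,\cdot)$, it also minimises $h$ and every $\sig_p$. For
$q\in Q_2$, let $\tau^*(q)$ be the state~$q'$ with $\tau(q^*)=[q',\cdot]$.

Let $\rho=q_0q_1\cdots$ be consistent with~$\tau^*$. We may assume that $\rho$
is parity-winning; let $p$ be the least priority that it sees infinitely
often. For every~$i$, the graph~$K$ contains a path
\begin{equation}\label{eq:step}
q_i^*\to[q_{i+1},\cdot]\to u_{i+1},
\qquad\text{where $u_{i+1}$ has the form $(q_{i+1},\cdot)$.}
\end{equation}
In particular, $h(q_i^*)\ge h(u_{i+1})\ge h(q_{i+1}^*)$. For large~$i$, this
path lies in~$K_p$, so
\[
\sig_p(q_i^*)\ge\sig_p(u_{i+1})\ge\sig_p(q_{i+1}^*).
\]
There are finitely many signatures, so both inequalities are equalities for
all $i$ from some index~$k$ on. The states $q_i^*$ and $u_{i+1}$ with $i\ge k$
then have the same set~$R_p$. Hence the paths~\eqref{eq:step} with $i\ge k$ all
lie in one strongly connected component~$C$ of~$K_p$.

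The component~$C$ contains a state of the even priority~$p$, so
by~\eqref{eq:nocut} no edge within~$C$ is a cut. As only cuts increase the
register, the register is constant on~$C$. It follows that
$u_{i+1}=q_{i+1}^*$ for all $i\ge k$. Thus the paths~\eqref{eq:step} join up to
a play of~$K$ from~$q_k^*$ that has no cuts, and whose mean payoff is therefore
$\mean(\rho)$. We obtain
\[
-W\le\mean(\rho)\le h(q_k^*)\le h(q_0^*)\le h(q_0,\infty).
\]
Hence $v(q_0)=h(q_0,\infty)\ge\payoff(\rho)$.\qed
\end{proof}

\begin{theorem}\label{thm:strat}
Every mean-payoff parity game~$\G$ has the following properties.
\begin{enumerate}
\item It is determined, and $\val^{\G}(q)=v(q)$ for all $q\in Q$.
\item Player~1 has an optimal strategy.
\item Player~2 has a memoryless optimal strategy.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:one} and~\ref{lem:two} give
$v(q)\le\val(\sigma^*,q)\le\val(\tau^*,q)\le v(q)$ for all~$q$.\qed
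\end{proof}

\subsection{Computational complexity}

\begin{theorem}\label{thm:mpp}
The value problem for mean-payoff parity games reduces to that for mean-payoff
games by a polynomial-time many-one reduction. It therefore lies in
$\NPcoNP$, and even in $\UPcoUP$.
\end{theorem}

\begin{proof}
Since $n_j+1\le2^{n_j}$, we have $B_p\le2^n$, so $\cH$ can be built in
polynomial time. By Theorem~\ref{thm:strat}, $\val^{\G}(q)\ge x$ holds if and
only if $h(q,\infty)\ge\max\{x,-W\}$.\qed
\end{proof}

\subsection{A deterministic algorithm}

To compute the values of~$\G$, it suffices to run any mean-payoff solver once
on~$\cH$. For instance, Comin and Rizzi~\cite{CR17} compute the values of a
mean-payoff game with $n'$ states, $m'$ edges and integer weights of absolute
value at most~$W'$ in time $O(n'^2m'W')$. This recovers the running time
of~\cite{BMOU11}.

\begin{corollary}
All values of a mean-payoff parity game with $d$ priorities are computable in
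time $O(n^{d+2}\,|E|\,W)$.
\end{corollary}

\begin{proof}
The game~$\cH$ has $O(dn)$ states, $O(d|E|)$ edges and weights of absolute
value $O(dnWB)$, where $B=B_{\min D}$. It is thus solved in time
$O(d^4n^3|E|WB)$. If $d=1$, then $B=1$. Otherwise $B$ is a product of $d-1$
positive numbers with sum at most~$2n$, so $B\le(2n/(d-1))^{d-1}$. In both
cases $d^4B=O(n^{d-1})$.\qed
\end{proof}

\section{Mean-penalty parity games}

We now reduce the search for a most permissive strategy to a mean-payoff
parity game of polynomial size.

\subsection{Definitions}

A \emph{mean-penalty parity game} is a pair $\G=(G,\chi)$ as before, with
nonnegative weights. A \emph{multi-strategy}~$\mu$ assigns to each history
ending in a state~$q$ a nonempty set $F\subseteq qE$ of allowed successors,
where $F=qE$ if $q\in Q_2$. A path $q_0q_1\cdots$ is \emph{consistent}
with~$\mu$ if $q_{i+1}\in\mu(q_0\cdots q_i)$ at every step. Allowing exactly
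$F$ at~$q$ costs
\[
\cost(q,F)=\sum_{q'\in qE\setminus F}w(q,q').
\]
The \emph{penalty} of a play $\rho=q_0q_1\cdots$ is
\[
\pen_\mu(\rho)=\limsup_{k\to\infty}\frac1k\sum_{i<k}
  \cost\bigl(q_i,\mu(q_0\cdots q_i)\bigr)
\]
if $\rho$ is parity-winning, and $\infty$ otherwise. Let $\pen(\mu,q)$ be the
supremum of $\pen_\mu(\rho)$ over the plays~$\rho$ from~$q$ consistent
with~$\mu$. The \emph{value} of~$q$ is $\val^{\G}(q)=\inf_\mu\pen(\mu,q)$, and
$\mu$ is \emph{optimal} if it attains the value from every state. Here the
\emph{value problem} asks whether $\val^{\G}(q)\le x$.

\subsection{Strategy complexity}

The following mean-payoff parity game~$\cP$ is, up to details, the gadget
of~\cite{BMOU11}, which is credited there to an anonymous reviewer. Each step
from a state~$q$ becomes a \emph{poll}, in which Player~1 allows or blocks the
states one by one. Meanwhile Player~2 holds a \emph{candidate} for the next
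state. She must adopt the first allowed state, and she may replace her
candidate whenever another state is allowed.

Formally, let $Q=\{1,\dots,n\}$. For $q,i\in Q$ and a candidate
$t\in qE\cup\{0\}$, where $0$ means none, Player~1 owns a state $(q,i,t)$, and
Player~2 owns states $(q,i,t,\allow)$ and $(q,i,t,\block)$. All three have
priority $\chi(q)$. We identify $(q,1,0)$ with~$q$, and read $(q,n+1,t)$
as~$t$. The edges are:
\begin{enumerate}
\item $(q,i,t)\to(q,i,t,\allow)$ if $i\in qE$;
\item $(q,i,t)\to(q,i,t,\block)$ if $i\notin qE$;
\item $(q,i,t)\to(q,i,t,\block)$ if $i\in qE$, $q\in Q_1$ and
  $(i,t)\ne(\max qE,0)$;
\item $(q,i,t,\allow)\to(q,i+1,i)$, and also
  $(q,i,t,\allow)\to(q,i+1,t)$ if $t\ne0$;
\item $(q,i,t,\block)\to(q,i+1,t)$.
\end{enumerate}
Edges of the third kind have weight $-2n\cdot w(q,i)$, and all others have
weight~$0$. We keep only the states reachable from~$Q$. The last condition
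in~3 forces Player~1 to allow at least one successor, so $(q,n+1,0)$ never
arises.

A poll from~$q$ is thus a path of exactly $2n$ edges. It allows a nonempty set
$F\subseteq qE$, with $F=qE$ if $q\in Q_2$. It ends in a member of~$F$ and has
weight $-2n\cdot\cost(q,F)$. A play~$\rho'$ of~$\cP$ from a state in~$Q$ is a
sequence of polls, starting from states $q_0,q_1,\dots$ and allowing sets
$F_0,F_1,\dots$ It is parity-winning if and only if $q_0q_1\cdots$ is, and
\begin{equation}\label{eq:poll}
\mean(\rho')=-\limsup_{k\to\infty}\frac1k\sum_{i<k}\cost(q_i,F_i).
\end{equation}

Within a poll, Player~1 can react to the choices of Player~2. The second part
of the next lemma shows that this does not help him.

\begin{lemma}\label{lem:poll}
Let $\G$ be a mean-penalty parity game, and let $\cP$ be as above.
\begin{enumerate}
\item Each multi-strategy~$\mu$ in~$\G$ yields a strategy~$\sigma$ for
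  Player~1 in~$\cP$ with $\val(\sigma,q)\ge-\pen(\mu,q)$ for all $q\in Q$.
\item Each strategy~$\sigma$ for Player~1 in~$\cP$ yields a
  multi-strategy~$\mu$ in~$\G$ with $\pen(\mu,q)\le-\val(\sigma,q)$ for all
  $q\in Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~1, if the polls up to and including the current one started from
$q_0,\dots,q_i$, let $\sigma$ allow exactly $\mu(q_0\cdots q_i)$. Then
$q_0q_1\cdots$ is consistent with~$\mu$, and the claim follows
from~\eqref{eq:poll}.

For~2, we define $\mu$ step by step, together with a \emph{lift}
$\hat\gamma$ of each history~$\gamma$ consistent with~$\mu$. The lift is a
history of~$\cP$ that is consistent with~$\sigma$ and ends in the same state
as~$\gamma$. A single state is its own lift. Given $\hat\gamma$, consider all
polls that extend it consistently with~$\sigma$, and let $\mu(\gamma)$ be the
\emph{union} of the sets that they allow. For each $t\in\mu(\gamma)$, one of
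these polls ends in~$t$: Player~2 follows a poll that allows~$t$ until this
happens, adopts~$t$, and keeps it. We append such a poll to~$\hat\gamma$ to
obtain the lift of~$\gamma t$. On all other histories, $\mu$ is arbitrary.

Let $\rho=q_0q_1\cdots$ be consistent with~$\mu$. The lifts of its prefixes
converge to a play~$\rho'$ consistent with~$\sigma$, whose polls start from
$q_0,q_1,\dots$ and allow sets $F_i\subseteq\mu(q_0\cdots q_i)$. As weights are
nonnegative, $\cost(q_i,\mu(q_0\cdots q_i))\le\cost(q_i,F_i)$. Now
\eqref{eq:poll} gives
$\pen_\mu(\rho)\le-\payoff(\rho')\le-\val(\sigma,q_0)$.\qed
\end{proof}

\begin{corollary}\label{cor:pen}
For every mean-penalty parity game~$\G$, we have
$\val^{\G}(q)=-\val^{\cP}(q)$ for all $q\in Q$, and there is an optimal
multi-strategy.
\end{corollary}

\begin{proof}
The two parts of Lemma~\ref{lem:poll} give the equality. Applying the second
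part to an optimal strategy in~$\cP$, which exists by Theorem~\ref{thm:strat},
gives an optimal multi-strategy.\qed
\end{proof}

\subsection{Computational complexity}

We arrive at the main theorem of~\cite{BMOU11}, in a stronger form.

\begin{theorem}\label{thm:pen}
The value problem for mean-penalty parity games reduces to that for
mean-payoff games by a polynomial-time many-one reduction. It therefore lies in
$\NPcoNP$, and even in $\UPcoUP$.
\end{theorem}

\begin{proof}
The game~$\cP$ has $O(n^3)$ states and can be built in polynomial time. By
Corollary~\ref{cor:pen}, $\val^{\G}(q)\le x$ if and only if
$\val^{\cP}(q)\ge-x$. Now apply Theorem~\ref{thm:mpp}.\qed
\end{proof}

\section{Conclusion}

Letting Player~2 cut the play into blocks turns a mean-payoff parity game into
a mean-payoff game. Determinacy, optimal strategies and the $\NPcoNP$ bounds,
with payoffs or with penalties, all follow from this construction and the
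classical theory of mean-payoff games.

The reduction also transfers algorithms, because the values of either kind of
game are read off from one mean-payoff game of polynomial size. A recent
preprint of Comin~\cite[Theorem~1]{Com26}, which refines an algorithm of
OpenAI, computes the values of integer mean-payoff games with polynomially many
arithmetic operations on numbers of polynomial length. Given that result, the
values of mean-payoff parity games and of mean-penalty parity games are
computable in polynomial time, for binary weights and any number of priorities.
None of the proofs above depends on it.

We have not reproved two further results of~\cite{BMOU11}, which the main
theorem does not use: memoryless optimality for Player~1 under co-B\"uchi
conditions, and the specific running time $O(n^{d+3}|E|W)$ for mean-penalty
parity games.

\end{document}
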